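# Short proofs of the capacity bounds for private information retrieval over complete graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ge, Wang, Xu and Zhang proved that the private information retrieval (PIR) capacity of the complete graph satisfies
$$\frac{4/3-o(1)}{N}\;\le\; \mathcal C(K_N)\;\le\; \frac1{N\sum_{i=2}^N 1/i!}.$$
We give short, self-contained proofs of both bounds. The upper bound follows from one application of subadditivity of entropy, expanded file by file. The lower bound follows from a table with four rows, and the $o(1)$ loss disappears: $\mathcal C(G)>4/(3N)$ for every graph $G$ on $N$ vertices.

## 1. Introduction

### The model

Let $G=(V,E)$ be a simple graph with $N$ vertices and at least one edge. The vertices are servers. Each edge $e$ carries a file $W_e$, stored at its two endpoints. The files are independent uniform strings of $L$ bits. We measure entropy in units of $L$ bits, so $H(W_e)=1$.

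A user who requests $\theta\in E$ draws queries $Q=(Q_v)_{v\in V}$ independently of the files. Server $v$ returns an answer $A_v$, which is a fixed function of $Q_v$ and the files stored at $v$. Write $A=(A_v)_{v\in V}$. A *PIR scheme* must satisfy two conditions.

* **Reliability.** When $\theta$ is requested, $W_\theta$ is a function of $(A,Q)$.
* **Privacy.** For each $v$, the distribution of $Q_v$ does not depend on $\theta$.

The *download* of the scheme is $D=\sum_v H(A_v\mid Q_v)$, and its *rate* is $1/D$. The *capacity* $\mathcal C(G)$ is the supremum of the rates over all $L$ and all schemes.

### Previous results

The model is due to Raviv, Tamo and Yaakobi [2]. The work of Banawan and Ulukus [3] and of Sadeh, Gu and Tamo [4] gave
$$\frac{1}{(1-2^{1-N})N}\le \mathcal C(K_N)\le\frac2{N+1}.$$
Kong, Meel, Maranzatto, Tamo and Ulukus [5] raised the lower bound to $6/((5-2^{3-N})N)$.

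The best known bounds are those in the abstract, due to Ge, Wang, Xu and Zhang [1, Theorems 1.10 and 1.12]. Shanbhag and Krishnan [6] later gave a simple scheme with rate at least $4/(3N)$ on bipartite graphs, but its rate on $K_N$ is $1/(N-1)$. I know of no proof of either bound of [1] other than the original one.

### What is new

We prove the following two theorems directly from the definitions. Only the basic properties of entropy are assumed.

**Theorem 1.** For every $N\ge2$,
$$\mathcal C(K_N)\le \frac1{N\sum_{i=2}^N 1/i!}.$$

**Theorem 2.** Every graph $G$ on $N$ vertices has a PIR scheme with download
$$D=\frac34\sum_{v\in V}\bigl(1-3^{-\deg v}\bigr).$$
In particular $\mathcal C(G)>\dfrac4{3N}$, and $\mathcal C(K_N)\ge \dfrac{4}{3N(1-3^{1-N})}$.

Theorem 1 is the main theorem of [1], and the contribution here is its proof. The proof in [1] restricts linear schemes to subgraphs and compares the resulting entropies. It also constructs a symmetrized scheme, proves a server-by-server splitting inequality, and imports a two-server inequality and the value of $\mathcal C(K_3)$. It then inducts over the capacities of all smaller complete graphs. Here a single file-by-file inequality (Lemma 3) and an average over numberings replace these steps. No auxiliary scheme is built, and linearity is not assumed. Our inequality (3) is, after summation by parts, the recursion underlying the induction in [1].

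Theorem 2 strengthens [1, Theorem 1.12 and Corollary 1.13] by removing the error term. The construction in [1] combines four families of recovery patterns, whose multiplicities obey three coupled recurrences in two regimes. It needs a feasibility proof and an asymptotic estimate of the rate. We keep the shapes of two of those patterns, called $\alpha$ and $\gamma$ in [1], and choose the participating servers independently with probability $2/3$. No recurrence or estimate remains. The rates computed numerically in [1] for $4\le N\le10$ are slightly higher than ours (for example, $7/20$ against $9/26$ at $N=4$). They are not part of the theorem, and we do not reproduce them.

Sections 2 and 3 contain the complete proofs. Section 4 gives three by-products.

## 2. Proof of Theorem 1

Fix a scheme on a graph $G$. Let $E_v$ be the set of edges at $v$, and write $W_F=(W_e)_{e\in F}$ for $F\subseteq E$. Given $Q$ and $W_F$, the remaining files are still independent and uniform. The conditional distribution of $A_v$ therefore depends only on $Q_v$ and $W_{F\cap E_v}$, so
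$$H(A_v\mid Q,W_F)=H(A_v\mid Q_v,W_{F\cap E_v}).\tag{1}$$
By privacy, this number does not depend on the request. This is the standard way to use privacy; compare [4].

Number the servers $1,\dots,N$. Order the edges by their larger endpoint, and then by their smaller one:
$$12<13<23<14<24<34<\cdots.$$
Let $W_{>e}$ denote the files that come after $e$. For an edge $e=ij$ with $i<j$, put
$$x_e=I(A_i;W_e\mid Q,W_{>e}),\qquad y_e=I(A_j;W_e\mid Q,W_{>e}).$$
Each is a difference of two entropies of the form (1), so it does not depend on the request. Also by (1), $I(A_v;W_e\mid Q,W_{>e})=0$ when $v\notin e$.

**Lemma 3.** For every edge $\theta$,
$$y_\theta+\sum_{e\le\theta}x_e\ge1.$$

*Proof.* Let the user request $\theta$. If $B$ is any function of $Q$ and the files, the chain rule gives
$$H(B\mid Q,W_{>\theta})=\sum_{e\le\theta}I(B;W_e\mid Q,W_{>e}).$$
Expanding both sides of $H(A\mid Q,W_{>\theta})\le\sum_vH(A_v\mid Q,W_{>\theta})$ in this way, we get
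$$\sum_{e\le\theta}I(A;W_e\mid Q,W_{>e})\le\sum_{e\le\theta}(x_e+y_e).$$
On the left, the term $e=\theta$ equals $1$ by reliability. Every other term is at least $y_e$, since $A$ contains each answer. Cancel these $y_e$. ∎

Now let $G=K_N$ and $n=N-1$. Choose a uniformly random server $v$ and a uniformly random ordering $e_1,\dots,e_n$ of its edges. Averaging over these choices, define
$$d_k=\mathbb E\; I(A_v;W_{e_k}\mid Q_v,W_{e_{k+1}},\dots,W_{e_n})\qquad(1\le k\le n).$$
By the chain rule,
$$d_1+\dots+d_n=D/N.\tag{2}$$

Lemma 3 holds for every numbering of the servers, so we may average it over a uniformly random numbering. For $i<j$, the edge $ij$ is the $(j-1)$-th edge at $i$ and the $i$-th edge at $j$. Hence, by (1), $\mathbb E\,x_{ij}=d_{j-1}$ and $\mathbb E\,y_{ij}=d_i$.

Take $\theta=\{k,k+1\}$. The edges $e\le\theta$ are exactly those inside $\{1,\dots,k+1\}$, so the lemma gives
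$$d_k+\sum_{j=1}^k j\,d_j\ge1\qquad(1\le k\le n).\tag{3}$$

Put $r_k=1-\sum_{j=1}^k j\,d_j$. Then $r_0=1$, and (3) says that $d_k\ge r_k$. Thus
$$r_{k-1}=r_k+k\,d_k\ge(k+1)\,r_k,\qquad\text{and so}\qquad r_k\le\frac1{(k+1)!}.$$
Finally, by (2),
$$\frac DN=\sum_{k=1}^{n}\frac{r_{k-1}-r_k}{k}\;\ge\;\sum_{k=1}^{n}\frac1k\left(\frac1{k!}-\frac1{(k+1)!}\right)=\sum_{i=2}^N\frac1{i!}.$$
The inequality holds because each of $r_1,\dots,r_n$ has a negative total coefficient in the first sum. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

The query to server $v$ is a set $Q_v\subseteq V\setminus\{v\}$. The server returns the XOR of the files $W_{uv}$ over all its neighbours $u$ in $Q_v$. If $Q_v$ contains no neighbour of $v$, it returns nothing. As in [2], unwanted files will cancel in pairs. As in [7] and [1, Section 4], the saving comes from empty answers.

A *random subset* of a set will mean one that contains each element independently with probability $2/3$.

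**The scheme.** To retrieve $W_{ab}$, choose a random subset $J$ of $V\setminus\{a,b\}$. Independently choose one row of the table uniformly, and send the queries in that row. Here $J_v=J\setminus\{v\}$.

| Row | $Q_a$ | $Q_b$ | $Q_v$ for $v\in J$ | $Q_v$ for $v\notin J\cup\{a,b\}$ |
|:-:|:-:|:-:|:-:|:-:|
| 1 | $J\cup\{b\}$ | $\varnothing$ | $J_v\cup\{a\}$ | $\varnothing$ |
| 2 | $\varnothing$ | $J\cup\{a\}$ | $J_v\cup\{b\}$ | $\varnothing$ |
| 3 | $J\cup\{b\}$ | $J$ | $J_v\cup\{a,b\}$ | $\varnothing$ |
| 4 | $J$ | $J\cup\{a\}$ | $J_v\cup\{a,b\}$ | $J_v$ |

**Reliability.** XOR the answers of the servers in $U=J\cup\{a,b\}$. Their queries are subsets of $U$. In every row, each pair $\{u,v\}\subseteq U$ other than $\{a,b\}$ satisfies $u\in Q_v\iff v\in Q_u$. So every file other than $W_{ab}$ occurs twice or not at all. Exactly one of $b\in Q_a$ and $a\in Q_b$ holds, so the result is $W_{ab}$.

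**Privacy.** We check that, whatever the request, every $Q_v$ has the following distribution.

> $(\ast)$ With probability $1/4$ take $\varnothing$. With probability $3/4$ take a random subset of $V\setminus\{v\}$.

Server $a$ receives the table entries $\varnothing$, $J\cup\{b\}$ and $J$ with probabilities
$$\tfrac14,\qquad \tfrac12=\tfrac34\cdot\tfrac23,\qquad \tfrac14=\tfrac34\cdot\tfrac13,$$
independently of $J$. This is $(\ast)$. The same holds for $b$.

For any other server $v$, the set $J_v$ is a random subset of $V\setminus\{a,b,v\}$. This set, the event $v\in J$, and the row are mutually independent. So, independently of $J_v$, the server receives the table entries with the following probabilities.

| Entry | $\varnothing$ | $J_v\cup\{a,b\}$ | $J_v\cup\{a\}$ | $J_v\cup\{b\}$ | $J_v$ |
|:-:|:-:|:-:|:-:|:-:|:-:|
| Probability | $\frac13\cdot\frac34$ | $\frac23\cdot\frac12$ | $\frac23\cdot\frac14$ | $\frac23\cdot\frac14$ | $\frac13\cdot\frac14$ |

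The first probability is $\frac14$. The others are $\frac34$ times $\frac49,\frac29,\frac29,\frac19$. This is again $(\ast)$.

**Download.** By $(\ast)$, the query $Q_v$ contains a neighbour of $v$ with probability $\frac34(1-3^{-\deg v})$. In that case the answer is a uniform string of $L$ bits, and otherwise it is empty. Summing over $v$ proves Theorem 2. ∎

**Remark on conventions.** In [1] the rate is also defined with $H(A_v)$ in place of $H(A_v\mid Q_v)$. Both capacity bounds hold under that definition too. For the upper bound, use $H(A_v)\ge H(A_v\mid Q_v)$. For the lower bound, our scheme has $H(A_v)\le H(A_v\mid Q_v)+1/L$, where the extra bit records whether the answer is empty; now let $L\to\infty$.

The alphabet is also immaterial. Over $\mathbb F_q$, Section 2 is unchanged. In Section 3, fix a numbering of the servers and let $v$ add its files $W_{uv}$ with the sign of $u-v$. The answers from $U$ then sum to $\pm W_{ab}$, with a known sign.

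## 4. By-products

### 4.1 Complete bipartite graphs

The argument of Section 2 also gives the other upper bound of Ge, Wang, Xu and Zhang [1, Theorem 1.11].

**Proposition 4.** If $N=2n$, then
$$\mathcal C(K_{n,n})\le\frac1{N\sum_{k=1}^n 1/(2^k\,k!)}.$$

*Proof.* Define $d_1,\dots,d_n$ as before, so that (2) holds. Average Lemma 3 over all numberings that give the odd numbers to one side (either one) and the even numbers to the other.

For an edge $ij$ with $i<j$ we now have $\mathbb E\,x_{ij}=d_{\lceil j/2\rceil}$ and $\mathbb E\,y_{ij}=d_{\lceil i/2\rceil}$. Exactly $2m-1$ edges have larger endpoint $2m-1$ or $2m$. Taking $\theta=\{2k-1,2k\}$ gives
$$d_k\ge r_k:=1-\sum_{m=1}^k(2m-1)d_m.$$
Hence $r_{k-1}=r_k+(2k-1)d_k\ge2k\,r_k$, and so $r_k\le1/(2^kk!)$. As before,
$$\frac DN=\sum_{k=1}^n\frac{r_{k-1}-r_k}{2k-1}\ge\sum_{k=1}^n\frac1{2^k\,k!}.\qquad∎$$

### 4.2 Answers of fixed length

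The scheme of Section 3 works for every $L$, including $L=1$. If answers of fixed length are wanted, represent the choice of $J$ and the row by $4\cdot3^{N-2}$ equally likely outcomes, and take $L=4\cdot3^{N-2}$. Assign the outcomes to the bit positions by a uniformly random bijection. At each position, run the scheme with the assigned outcome.

By $(\ast)$, each server sees a uniformly random arrangement of a multiset of queries that does not depend on the request. So the scheme is private, its answers have fixed length, and its rate is unchanged. On $K_N$, each server returns exactly $3^{N-1}-1$ bits. The bound on $L$ given in [1] for its fixed-length scheme is $(N!)^{O(1)}$.

### 4.3 Why the constants are 2/3 and 4/3

Call a scheme a *disjoint-sum scheme* if each query asks for a list of nonempty XORs of file bits, with no bit used twice in the same list. Our schemes have this form, and so does the scheme for $K_N$ in [1]. The constant $4/3$ is asymptotically optimal in this class.

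**Proposition 5.** For $N\ge3$, every disjoint-sum scheme on $K_N$ has rate at most
$$\frac4{3N}\cdot\frac{N-1}{N-2}.$$

*Proof.* Use the notation of Section 2, with $n=N-1$. Fix a query to $v$ and reveal some of the files. The XORs that involve an unrevealed file are independent uniform bits, and the others are determined. So each XOR contributes one bit to exactly one of the mutual informations defining $d_1,\dots,d_n$. It contributes to the one indexed by the least $k$ such that it involves $W_{e_k}$.

Suppose an XOR involves $pn$ of the $n$ files at $v$. Under a random ordering, this least $k$ equals $1$ with probability $p$, and equals $2$ with probability $p(1-p)\frac n{n-1}$. Moreover,
$$p+3p(1-p)\frac n{n-1}\le\frac n{n-1}\,(4p-3p^2)\le\frac43\cdot\frac n{n-1}.$$
Sum over the XORs, average over the query and the server, and use (3) with $k=2$. This gives
$$1\le d_1+3d_2\le\frac43\cdot\frac n{n-1}\cdot\frac DN.\qquad∎$$

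The maximum of $4p-3p^2$ is attained at $p=2/3$, which is the density used in Section 3. For unrestricted schemes, the gap between the constants $4/3$ and $1/(e-2)$ remains open.
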